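\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title[Non-real eigenvalues of $\mathcal{PT}$-symmetric oscillators]
{The number of non-real eigenvalues of $\mathcal{PT}$-symmetric oscillators with polynomial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a real monic polynomial of degree $m\geq3$, and let $\Lambda$ be the largest modulus of its critical values. We consider $-u''(z)-Q(iz)u(z)=\lambda u(z)$, with $u$ decaying on the rays $\arg z=-\frac\pi2\pm\frac{2\pi}{m+2}$. Shin proved that only finitely many eigenvalues fail to be real and positive. We show that these exceptions lie in the disk $|\lambda|\leq C_0\Lambda$ and that there are at most $C_0\Lambda^{\frac12+\frac1m}$ of them, where $C_0$ depends neither on $Q$ nor on $m$. Both bounds are optimal up to an absolute constant, in every degree. We also find an asymptotic formula for the number of non-real eigenvalues, valid as $\Lambda\to\infty$ uniformly over all $Q$ of a given degree.
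\end{abstract}

\maketitle

\begin{center}
{\it 2020 Mathematics subject classification: 34L40, 34L20, 34M60, 81Q12}
\end{center}

\section{Introduction}
Let $m\geq3$ be an integer and let
$$Q(z)=z^m+a_1z^{m-1}+\cdots+a_{m-1}z+a_m,\qquad a_j\in\R.$$
Our subject is the $\mathcal{PT}$-symmetric eigenvalue problem
\begin{equation}\label{problem}
Hu(z):=-u''(z)-Q(iz)u(z)=\lambda u(z),
\end{equation}
where the solution $u\not\equiv0$ is required to satisfy
\begin{equation}\label{bc}
u(z)\to0\quad\text{as $z\to\infty$ on the rays}\quad\arg z=-\frac\pi2\pm\frac{2\pi}{m+2}.
\end{equation}
We write $\rho=\frac12+\frac1m$. Our starting point is the following theorem. Its first part is due to Sibuya \cite{Sibuya}, and its second part is the main theorem of Shin \cite{Shin05}. (There $a_m=0$; a constant term merely shifts the spectrum.)

\begin{theorem}\label{known}
\begin{enumerate}
\item[(I)] The eigenvalues of $H$ are the zeros of an entire function $C(\lambda)$ of order $\rho$.
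\item[(II)] All but finitely many of them are real and positive.
\end{enumerate}
\end{theorem}

We ask where the exceptions in (II) lie, and how many there are. Eigenvalues will be counted with their multiplicities as zeros of $C$. We call an eigenvalue {\it exceptional} unless it is real, positive and simple, and we denote by $N(Q)$ the number of non-real eigenvalues. The size of $Q$ will be measured by
$$\Lambda=\Lambda(Q)=\max\{|Q(c)|:Q'(c)=0\}.$$
For fixed $m$ and $a_1=0$, this is comparable to $\max_j|a_j|^{m/j}$.

The plan of the paper is the following. Section \ref{sec:prop} collects facts about the solutions and about the action integral. In Section \ref{sec:int} we write $C$ as a contour integral, and in Section \ref{sec:asy} we find the asymptotics of this integral. In Section \ref{sec:bound} we prove our first result.

\begin{theorem}\label{bound}
There is an absolute constant $C_0$ such that, for every $m\geq3$ and every real monic $Q$ of degree $m$,
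\begin{enumerate}
\item[(i)] all exceptional eigenvalues satisfy $|\lambda|\leq C_0\Lambda$;
\item[(ii)] the number of exceptional eigenvalues is at most $C_0\Lambda^{\frac12+\frac1m}$.
\end{enumerate}
\end{theorem}

In particular, whatever the degree, the whole spectrum is real, positive and simple when the critical values of $Q$ are smaller in modulus than a certain absolute constant.

Our second result gives the leading term of $N(Q)$. For real $\lambda$, let $\Omega$ be the largest domain that contains all large positive $z$ and is mapped conformally onto a right half-plane by a primitive of $\sqrt{Q(z)+\lambda}$. Its boundary is a curve that passes through at least one zero of $Q+\lambda$. Set
$$h(\lambda)=\int|Q(z)+\lambda|^{1/2}\,|dz|,$$
the integral being taken along this curve from the first such zero to the last. Thus $h(\lambda)=0$ if there is only one. We will see that $h$ is real analytic outside a countable compact set, vanishes for large negative $\lambda$, and increases for large positive $\lambda$. It may have jumps. With $h'$ denoting the pointwise derivative, we define
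\begin{equation}\label{kappa}
\kappa(Q)=\frac1\pi\left(h(L)-\int_{-\infty}^L|h'(\lambda)|\,d\lambda\right),
\end{equation}
which does not depend on $L$ once $L$ is large. Sections \ref{sec:zeros} and \ref{sec:count} contain the proof of the next theorem.

\begin{theorem}\label{weyl}
Fix $m\geq3$. Then $\kappa$ is a continuous function of $Q$, it satisfies $\kappa(r^mQ(\cdot/r))=r^{\frac m2+1}\kappa(Q)$ for $r>0$, and
$$N(Q)=\kappa(Q)+o\bigl(\Lambda^{\frac12+\frac1m}\bigr)\quad\text{as $\Lambda(Q)\to\infty$,}$$
uniformly over all real monic $Q$ of degree $m$. The same formula holds for the number of eigenvalues outside $(0,\infty)$, if the integral in \eqref{kappa} is taken over $(0,L)$.
\end{theorem}

No assumption of general position is made here. In the last section we show that the count in Theorem \ref{bound} has the right dependence on both $\Lambda$ and $m$.

\begin{theorem}\label{sharp}
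\begin{enumerate}
\item[(i)] For every $m\geq3$ we have $\kappa(z^m+z)>0$. Consequently
$$N(z^m+az)\sim\kappa(z^m+z)\,a^{\frac{m+2}{2m-2}}\quad\text{as $a\to+\infty$.}$$
\item[(ii)] There are an absolute constant $c_0>0$ and numbers $\kappa_m\in[c_0,C_0]$ such that for every $m\geq3$,
$$\max\{N(Q):\deg Q=m,\ \Lambda(Q)\leq t\}=(\kappa_m+o(1))\,t^{\frac12+\frac1m}\quad\text{as $t\to\infty$.}$$
\end{enumerate}
\end{theorem}

The radius in Theorem \ref{bound} (i) cannot be lowered to $(1-\varepsilon)\Lambda$, as one sees by adding a large constant to a polynomial with $N(Q)>0$. Our proofs use compactness, so they give neither a numerical value of $C_0$ nor a rate for the error in Theorem \ref{weyl}.

We close the Introduction with an account of earlier work.

For $Q=z^m$, reality of the spectrum was conjectured by Bessis and Zinn-Justin ($m=3$) and by Bender and Boettcher \cite{BB}, and was proved by Dorey, Dunning and Tateo \cite{DDT}. Shin \cite{Shin02} extended this to coefficients obeying certain sign conditions. Simplicity of the eigenvalues was studied by Trinh \cite{Trinh} and, for odd monomials under other boundary conditions, recently by Ramond \cite{Ramond}.

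Without sign conditions, the general result is Theorem \ref{known}. Shin \cite{Shin10,Shin11} later added terms to the eigenvalue asymptotics behind it, treated other pairs of rays, and proved a converse. These papers keep the coefficients in a compact set, and do not estimate the size or the number of the exceptions. Non-real eigenvalues have been studied closely in cubic and quartic families; see Delabaere and Trinh \cite{DT}, Bender, Berry, Meisinger, Savage and Simsek \cite{BBMSS}, and Eremenko and Gabrielov \cite{EG}. We do not know of an earlier bound for the exceptions that is uniform in the degree.

The work closest to Theorem \ref{weyl} is that of Shkalikov and Tumanov \cite{ST}. For a fixed polynomial they describe the curves on which eigenvalues accumulate in the semiclassical limit, and they give quantization rules on arcs that meet no other such curve. Overlapping curves are left aside there. Along an overlap, eigenvalues that approach the real axis need not be real, so a count requires that overlaps on the real axis be excluded. We do this in Section \ref{sec:zeros}, using theorems of Ritt (see \cite{ZM}) and of Pakovich and Muzychuk \cite{PM}. The idea of reducing a hyperelliptic integral to a linear relation among branches of $Q^{-1}$ is taken from work on the tangential center problem \cite{CM,GP}. The local computations of Section \ref{sec:asy} belong to the classical complex WKB method \cite{Fedoryuk}; we include them because we need them uniformly as the degree varies.

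\section{Properties of the solutions and of the action}\label{sec:prop}
With $v(z)=u(-iz)$, equation \eqref{problem} becomes
\begin{equation}\label{rotated}
v''=(Q(z)+\lambda)v,
\end{equation}
and \eqref{bc} says that $v$ decays in $S_{-1}\cup S_1$. Here
$$S_j=\left\{z:\left|\arg z-\tfrac{2j\pi}{m+2}\right|<\tfrac{\pi}{m+2}\right\}$$
are the Stokes sectors. Put $\omega=e^{2\pi i/(m+2)}$. The following facts are from \cite{Sibuya}; they are summarized in \cite[Sections 2 and 3]{Shin05}.

\begin{theorem}\label{sibuya}
Equation \eqref{rotated} has solutions $f_j(z,\lambda)$, entire in both variables, that decay in $S_j$ and blow up in $S_{j\pm1}$, with these properties.
\begin{enumerate}
\item[(i)] $f_0(z,\lambda)/f_0(z,0)\to1$ as $z\to+\infty$.
\item[(ii)] $f_{-1}=C(\lambda)f_0+\widetilde Cf_1$, where $C$ is the function in Theorem \ref{known}. Both $\widetilde C$ and $W=f_0f_1'-f_0'f_1$ are nonzero and independent of $\lambda$.
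\item[(iii)] If $Q=z^m$, then $\widetilde C=-\omega$, $f_j(0,\lambda)=f_0(0,\omega^{2j}\lambda)$, and $f_0(0,\cdot)$ has order $\rho<1$.
\end{enumerate}
\end{theorem}

The next lemma is also known \cite{DDT,Shin02,Trinh}.

\begin{lemma}\label{monomial}
For $Q=z^m$ there are no exceptional eigenvalues.
\end{lemma}
\begin{proof}
The eigenvalues are positive by \cite{DDT,Shin02}. We recall why they are simple. We have $f_0(0,\lambda)=c\prod_j(1+\lambda/E_j)$, where $E_j>0$ are the Dirichlet eigenvalues of $-d^2/dx^2+x^m$ on $(0,\infty)$. So for $\lambda>0$, by Theorem \ref{sibuya}, $C(\lambda)$ is a nonvanishing smooth multiple of
$$\cos\Bigl(\frac{\pi}{m+2}+\sum_j\arg(1+\omega^2\lambda/E_j)\Bigr).$$
The sum has a positive derivative, because $\Im\omega^2>0$.
\end{proof}

Over $\{|w|>\Lambda\}$ the map $Q$ is an unbranched covering. Hence $Q^{-1}$ has there the form $\varphi(w)=\psi(w^{1/m})$, where $\psi(\zeta)=\zeta+O(1)$ is univalent in $|\zeta|>\Lambda^{1/m}$. We regard $\varphi$ as a function on the Riemann surface of $\log w$. When $\arg w=0$, it is the largest real solution of $Q(z)=w$, and $\varphi'(w)>0$. The uniformity in $m$ comes from the following estimates.

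\begin{lemma}\label{distortion}
There is an absolute constant $c$ such that for $|w|>\Lambda>0$,
$$|w\varphi'(w)|\leq|w|^{\frac1m}\left(\frac1m+\frac1{2\log(|w|/\Lambda)}\right),\qquad
\left|1+\frac{w\varphi''(w)}{\varphi'(w)}-\frac1m\right|\leq\frac c{\log(|w|/\Lambda)}.$$
\end{lemma}
\begin{proof}
By scaling, let $\Lambda=1$. The area theorem and the Cauchy--Schwarz inequality give $|\psi'(\zeta)-1|\leq(|\zeta|^2-1)^{-1}\leq(2\log|\zeta|)^{-1}$. Since $w\varphi'(w)=\zeta\psi'(\zeta)/m$, the first estimate follows. The second follows from $|\zeta\psi''/\psi'|\leq c/(|\zeta|-1)$. For $|\zeta|\geq3$ this is Cauchy's estimate for $\psi'-1$. For $|\zeta|\leq3$ it is a consequence of Bieberbach's inequality $|\psi''/\psi'|\leq4/(|\zeta|-1)$.
\end{proof}

We will often rescale \eqref{rotated}. Given $x\in\R$ and $d,L>0$, it is equivalent to
\begin{equation}\label{scaled}
v''=k^2(F(z)+\mu)v,\qquad F(z)=\frac{Q(x+d\cdot z)}L,\quad\mu=\frac\lambda L,\quad k=d\sqrt L.
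\end{equation}
By an {\it action} we mean a primitive $\Phi(z,\mu)$ of $\sqrt{F(z)+\mu}$ near $z=+\infty$ that is real for real $z,\mu$ and satisfies $\Phi(z,\mu)-\Phi(z,0)\to0$ as $z\to+\infty$. Unless another choice is stated, we obtain it by expanding the square root in descending powers of $z$ and integrating term by term. Its inverse function is denoted by $z=Z(s)$.

\begin{definition}
A pair $(q,Z)$ is {\it $R$-admissible}, where $R\geq1$, if $q$ is entire, $Z$ is holomorphic in the sector $|s|>R$, $|\arg s|<\frac{3\pi}2$, and there
$$q(Z)\,Z'^2=1,\qquad|Z''/Z'|\leq R/|s|.$$
Convergence of such pairs means locally uniform convergence of $q$ and $Z$.
\end{definition}

When $F$ is monic of degree $m$, we have $\Phi\sim\frac2{m+2}z^{\frac m2+1}$. So the pairs $(F+\mu,Z)$ are admissible with one $R$ on each compact set of $(F,\mu)$, and they depend continuously on $(F,\mu)$.

For an admissible pair, let $\Re s>\beta$ be the largest right half-plane to which $Z$ continues holomorphically, and let $\Omega$ be its image. The points of the line $\Re s=\beta$ across which $Z$ does not continue will be called the {\it singular points} of the pair.

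\begin{lemma}\label{halfplane}
Let $q$ be a monic polynomial of degree $m$.
\begin{enumerate}
\item[(i)] $\beta$ is finite, and $Z$ extends to a homeomorphism of $\{\Re s\geq\beta\}$ onto $\overline\Omega$. There is at least one singular point, and the singular points correspond to the zeros of $q$ on $\partial\Omega$. At a simple zero, $\Omega$ has a corner of angle $\frac{2\pi}3$.
\item[(ii)] Two points of $\C$ are joined by at most one simple arc along which $q\,dz^2\leq0$.
\item[(iii)] $\beta$ is bounded below on compact sets of $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) are standard. The domain $\Omega$ is a half-plane domain of $q\,dz^2$, and the arcs in (ii) are geodesics of the metric $|q|^{1/2}|dz|$, which are determined by their endpoints. See \cite[\S\S7, 10, 14]{Strebel} and \cite[Chapter 3]{Fedoryuk}.

If $q_n\to q$ and $\beta_n\to-\infty$, then the univalent functions $Z_n$ form a normal family on $\C$, since they converge near $+\infty$. Then $Z$ is entire, contrary to (i).
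\end{proof}

We call the values of $Z$ at the singular points the {\it boundary zeros}, and denote their number by $p$. If $q$ is real, the singular points are symmetric about the real axis, and the number $h$ of the Introduction is the distance between the highest and the lowest of them.

\section{Eigenvalues are zeros of a contour integral}\label{sec:int}
In this section we attach a number $D$ to each $R$-admissible pair $(q,Z)$ and each $k\geq1$.

The substitution $v(Z(s))=Z'(s)^{1/2}y(s)$ turns $v''=k^2qv$ into
\begin{equation}\label{liouville}
y''=(k^2+V)y,\qquad V=-\frac12\Bigl(\frac{Z''}{Z'}\Bigr)'+\frac14\Bigl(\frac{Z''}{Z'}\Bigr)^2.
\end{equation}
By Cauchy's estimate, $|V|\leq c(R)|s|^{-2}$ for $|s|\geq2R$, $|\arg s|\leq\pi$. Whenever $Z$ continues holomorphically along the ray $s+[0,\infty)$, the Volterra equation
$$Y(s)=1+\frac1{2k}\int_0^\infty(1-e^{-2kx})V(s+x)Y(s+x)\,dx$$
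can be solved by iteration, and
\begin{equation}\label{volterra}
|Y(s)-1|\leq\exp\Bigl(\frac1{2k}\int_0^\infty|V(s+x)|\,dx\Bigr)-1.
\end{equation}
The function $e^{-ks}Y(s)$ solves \eqref{liouville}. So there is an entire solution $f$ of $v''=k^2qv$ with
\begin{equation}\label{fdef}
f(Z(s))=Z'(s)^{1/2}e^{-ks}Y(s).
\end{equation}

Let $\Gamma$ be the counterclockwise boundary of the half-strip $\Re s\leq R_1$, $|\Im s|\leq R_1$. Here $R_1>3R$ depends only on $R$, and is so large that $|Y-1|\leq\frac12$ on $\Gamma$. Define
\begin{equation}\label{Ddef}
D=\frac{2k}i\int_\Gamma\frac{e^{2ks}}{Y(s)^2}\,ds=\frac{2k}i\int_{Z(\Gamma)}\frac{dz}{f(z)^2}.
\end{equation}
The function $f^{-2}$ is the derivative of a quotient of two solutions, so it has no residues. Therefore any bounded part of $Z(\Gamma)$ may be replaced by another path with the same ends that avoids the zeros of $f$.

\begin{theorem}\label{integral}
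\begin{enumerate}
\item[(i)] $D$ depends continuously on $k\geq1$ and on the $R$-admissible pair, and $|D|\leq e^{Mk}$ with $M=M(R)$.
\item[(ii)] For problem \eqref{scaled}, $D(\mu)$ is a nonzero constant multiple of $C(L\mu)$, and $D(\overline\mu)=\overline{D(\mu)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from \eqref{Ddef} and dominated convergence.

In (ii), the solution $f$ decays at $+\infty$, and $f(z,\mu)/f(z,0)\to1$ there. So it is a multiple of the rescaled $f_0$ by a factor independent of $\mu$. The path $Z(\Gamma)$ comes from infinity in the central direction of $S_{-1}$, and leaves in that of $S_1$. Now $(f_1/f_0)'=Wf_0^{-2}$, and by Theorem \ref{sibuya} the quotient $f_1/f_0$ tends to $-C/\widetilde C$ at the first end and to $0$ at the second. This proves the first assertion. The second follows from the symmetry of $\Gamma$.
\end{proof}

\section{Asymptotic expansions of $D$}\label{sec:asy}
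In this section we show that, for large $k$, each boundary zero contributes one exponential to $D$.

\begin{theorem}\label{sum}
Let $(q_0,Z_0)$ be $R$-admissible, with singular points $\sigma_1^0,\dots,\sigma_p^0$, at each of which $Z_0$ tends to a simple zero of $q_0$. For a nearby $R$-admissible pair $(q,Z)$, let $\sigma_j$ be the point near $\sigma_j^0$ at which $Z$ reaches the corresponding zero of $q$. Then, throughout a neighborhood of $(q_0,Z_0)$, the singular points of $(q,Z)$ are those $\sigma_j$ whose real part is largest, and uniformly as $k\to\infty$,
$$D=\sum_{j=1}^pe^{2k\sigma_j}\bigl(1+O(k^{-1})\bigr).$$
\end{theorem}
\begin{proof}
Let $\beta=\Re\sigma_j^0$, and number the singular points upwards. Near $\sigma_j^0$ we have $Z_0(s)=\chi_j^0((s-\sigma_j^0)^{2/3})$, where $\chi_j^0$ is conformal near $0$. So for a small fixed $\eta>0$, $Z_0$ continues to the closed set
$$\Pi=\{\Re s\geq\beta-2\eta\}\setminus\bigcup_j\left\{\Re s<\beta+\tfrac\eta2,\ |\Im(s-\sigma_j^0)|<\tfrac\eta2\right\},$$
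which is a union of horizontal rays. Solutions of $Z'=q(Z)^{-1/2}$ depend continuously on the data. Hence for nearby pairs $Z$ also continues to $\Pi$, we have $|\sigma_j-\sigma_j^0|<\eta/4$, and
\begin{equation}\label{local}
Z(s)=\chi_j\bigl((s-\sigma_j)^{2/3}\bigr),\qquad|s-\sigma_j|\leq4\eta,
\end{equation}
with $\chi_j$ conformal and close to $\chi_j^0$. This proves the assertion about singular points. By \eqref{volterra}, it also gives $Y=1+O(k^{-1})$ on $\Pi$.

Put $\alpha_j^\pm=\sigma_j+\eta(-1\pm i)\in\Pi$ and $z_j^\pm=Z(\alpha_j^\pm)$. We keep the two ends of $\Gamma$ on which $\Re s\leq\beta-\eta$. Between them we use the segments from $\beta-\eta-iR_1$ to $\alpha_1^-$, from $\alpha_j^+$ to $\alpha_{j+1}^-$, and from $\alpha_p^+$ to $\beta-\eta+iR_1$, together with paths from $z_j^-$ to $z_j^+$ in the $z$-plane. The ends and the segments contribute $O(ke^{2k(\beta-3\eta/4)})$ to $D$, which is negligible.

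We now drop the index $j$. Let $G$ be the solution of $v''=k^2qv$ with $G(z^+)=0$ and $G'(z^+)=1$. Then
\begin{equation}\label{green}
\int_{z^-}^{z^+}\frac{dz}{f^2}=-\frac{G(z^-)}{f(z^+)f(z^-)}.
\end{equation}
To find $G(z^-)$ we pass around the other side of the zero. Continue \eqref{local} along the broken line on which $s-\sigma$ has the successive vertices
$$\eta(-1+i),\quad\eta(-1-i),\quad\eta(1-i),\quad\eta(1+i).$$
At its end $\arg(s-\sigma)=\frac{9\pi}4=-\frac{3\pi}4+3\pi$. So $Z$ arrives at $z^-$, and $Z'^{1/2}$ arrives at $-iZ'(\alpha^-)^{1/2}$. Along this line $V$ is bounded and $\Re s$ does not decrease. The Volterra equation for \eqref{liouville} with initial point $\alpha^+$ therefore shows that the function $y$ corresponding to $G$ is
$$y(s)=Z'(\alpha^+)^{1/2}\left[k^{-1}\sinh k(s-\alpha^+)+O\bigl(k^{-2}e^{k\Re(s-\alpha^+)}\bigr)\right].$$
At the end of the line $s-\alpha^+=2\eta$, and thus
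$$G(z^-)=-\frac i{2k}Z'(\alpha^+)^{1/2}Z'(\alpha^-)^{1/2}e^{2k\eta}\bigl(1+O(k^{-1})\bigr).$$
By \eqref{fdef}, the integral \eqref{green} equals $\frac i{2k}e^{2k\sigma}(1+O(k^{-1}))$, as required.
\end{proof}

Given a sequence of problems \eqref{scaled}, we say that $F_n\to F$ {\it admissibly} on a disk if, for $\mu$ in that disk, the pairs $(F_n+\mu,Z_n)$ are admissible with one $R$ and converge to pairs $(F+\mu,Z)$, uniformly in $\mu$. The points $\sigma_{j,n}(\mu)$ of Theorem \ref{sum} are then holomorphic in $\mu$ and converge locally uniformly.

\begin{corollary}\label{cosine}
Let $F_n\to F$ admissibly near $\mu_0$, let $k_n\to\infty$, and suppose that the limit pair at $\mu_0$ is as in Theorem \ref{sum}. Then the following hold in a fixed disk about $\mu_0$, for all large $n$.
\begin{enumerate}
\item[(i)] If $p=1$, then $D_n=e^{2k_n\sigma_n}(1+O(k_n^{-1}))$ has no zeros.
\item[(ii)] Let $\mu_0$ be real and $p=2$. Write $\sigma_+-\sigma_-=ih$ for the upper and the lower singular point, and suppose that $h'(\mu_0)\neq0$. Then the zeros of $D_n$ are real and simple, and an interval $I$ contains $\frac{k_n}\pi\int_I|h'|\,d\mu+o(k_n)$ of them.
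\end{enumerate}
\end{corollary}
\begin{proof}
Part (i) is immediate. In (ii) we have
\begin{equation}\label{twoterm}
D_n=e^{k_n(\sigma_{+,n}+\sigma_{-,n})}\left[2\cos(k_nh_n)+O\bigl(k_n^{-1}e^{k_n|\Im h_n|}\bigr)\right].
\end{equation}
The functions $h_n\to h$ are univalent in a fixed disk and real on the real axis. Apply Rouch\'e's theorem in the variable $k_nh_n$. There is exactly one zero in a small disk about each zero of the cosine, and there are no others. By symmetry these zeros are real.
\end{proof}

Next we examine the potentials that will occur as limits. For $3\leq m\leq\infty$, let
$$F_m(z)=\Bigl(1+\frac zm\Bigr)^m,\qquad F_\infty(z)=e^z.$$
We put $z=m(e^{t/m}-1)$, or $z=t$ if $m=\infty$, so that $F_m=e^t$. As the action we take
\begin{equation}\label{modelaction}
\Phi(t,\mu)=\frac{e^{\rho t}}\rho-\int_t^{t+\infty}\bigl(\sqrt{e^\tau+\mu}-e^{\tau/2}\bigr)e^{\tau/m}\,d\tau.
\end{equation}

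\begin{lemma}\label{model}
Let $3\leq m\leq\infty$ and $q=F_m+\mu$.
\begin{enumerate}
\item[(i)] For every $k\geq1$, the zeros of $D(\mu)$ are positive and simple.
\item[(ii)] There is $K=K(m)>0$ such that for $\mu\neq0$ the singular points are the values of $K(-\mu)^\rho$ with $|\arg(-\mu)|\leq\pi$, and they correspond to simple zeros. Thus $p=1$ unless $\mu>0$. If $\mu>0$, then $p=2$ and $h'(\mu)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For finite $m$ this is Lemma \ref{monomial}. For $m=\infty$, $f$ is a constant multiple of the Bessel function $K_\nu(2ke^{z/2})$ with $\nu=2k\sqrt\mu$, and so
$$f(z+2\pi i)+f(z-2\pi i)=2\cos(\pi\nu)f(z).$$
The proof of Theorem \ref{integral} (ii), with $f_{\pm1}(z)=f(z\mp2\pi i)$, shows that $D$ is a nonzero constant multiple of $\cos(2\pi k\sqrt\mu)$.

(ii) First let $\mu=-1$, and put $K=\Phi(0,-1)>0$. Then
$$\Phi=K+\int_0^te^{\tau/m}\sqrt{e^\tau-1}\,d\tau$$
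is a Schwarz--Christoffel map of the strip $0<\Im t<2\pi$ onto a polygon. Two sides of this polygon are the rays $[K,\infty)$ and $e^{2\pi i\rho}[K,\infty)$. The other two leave the ends of these rays with interior angles $\frac{3\pi}2$, and run until they meet (at infinity, if $m=\infty$). Since $\arg(e^{2\pi i\rho}K-K)=\pi+\frac\pi m$, the polygon contains the sector $0<\arg(s-K)<\pi+\frac\pi m$. By reflection, $Z$ is holomorphic in the closed sector
$$|\arg(s-K)|\leq\pi+\frac\pi m=\frac\pi2+\pi\rho,$$
except at the vertex and at one point $e^{\pm2\pi i\rho}K$ on each edge.

Now let $\mu=-e^c$ with $|\Im c|\leq\pi$. We have $\Phi(t+c,-e^c)=e^{\rho c}\Phi(t,-1)$. So the half-plane $\Re s\geq\Re(Ke^{\rho c})$ for $\mu$ corresponds to the half-plane $|\arg(s-K)+\rho\,\Im c|\leq\frac\pi2$ for $-1$. This lies in the above sector, and it contains an edge exactly when $|\Im c|=\pi$. Finally, $h(\mu)=2K\sin(\pi\rho)\mu^\rho$ for $\mu>0$.
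\end{proof}

\section{Bounds for the exceptional eigenvalues: Proof of Theorem \ref{bound}}\label{sec:bound}
For $L>\Lambda$ we use the rescaling \eqref{scaled} with
\begin{equation}\label{choice}
x=\varphi(L),\qquad d=L\varphi'(L),\qquad k=k(L)=L^{3/2}\varphi'(L).
\end{equation}
The function $k(L)$ is continuous and tends to infinity with $L$. By Lemma \ref{distortion},
\begin{equation}\label{kbound}
k(L)\leq L^\rho\quad\text{for $L\geq e\Lambda$.}
\end{equation}

\begin{lemma}\label{compact}
Let $Q_n$ have degrees $m_n\to m$, where $3\leq m\leq\infty$, and let $L_n/\Lambda(Q_n)\to\infty$. Define $F_n$ by \eqref{scaled} and \eqref{choice}. Then, for suitable actions, $F_n$ converges to the model $F_m$ admissibly on $|\mu|\leq5$.
\end{lemma}
\begin{proof}
Put $\xi_n(t)=(\varphi_n(L_ne^t)-x_n)/d_n$. Then $F_n(\xi_n(t))=e^t$, $\xi_n(0)=0$ and $\xi_n'(0)=1$. By Lemma \ref{distortion},
\begin{equation}\label{xi}
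\left|\frac{\xi_n''(t)}{\xi_n'(t)}-\frac1{m_n}\right|\leq\frac c{\Re t+\log(L_n/\Lambda_n)}
\end{equation}
wherever the denominator is positive. Thus $\xi_n'\to e^{t/m}$ locally uniformly on $\C$. It follows that $F_n$ tends to the model locally uniformly on $\C$. Indeed, for finite $m$ we have polynomials of fixed degree that converge near $0$, while for $m=\infty$ the inverses of $\xi_n$ converge to the identity.

In the variable $t$, we take the action
$$\Phi_n(t,\mu)=\frac1{\rho_n}+\int_0^te^{\tau/2}\xi_n'(\tau)\,d\tau-\int_t^{t+\infty}\bigl(\sqrt{e^\tau+\mu}-e^{\tau/2}\bigr)\xi_n'(\tau)\,d\tau.$$
For large $n$, \eqref{xi} gives $|\xi_n'(t)|\leq2e^{\frac25\Re t}$ when $\Re t\geq0$ and $|\Im t|\leq4\pi$. So $\Phi_n$ converges to \eqref{modelaction} on bounded parts of $\Re t\geq2$, $|\Im t|\leq4\pi$, uniformly in $\mu$.

Fix a small $\varepsilon>0$, and let primes denote $d/dt$. By \eqref{xi} there is $t_0$ such that, for large $n$,
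$$|\Phi_n''/\Phi_n'-\rho_n|\leq\varepsilon\quad\text{for }\Re t\geq t_0,\ |\Im t|\leq4\pi.$$
There $|(\rho_n\Phi_n-\Phi_n')'|\leq\varepsilon|\Phi_n'|$, and $\log|\Phi_n'|$ grows at a rate at least $\frac13$ on horizontal lines. Integration along these lines gives $|\rho_n\Phi_n-\Phi_n'|\leq3\varepsilon|\Phi_n'|+O(1)$. Hence there is $t_1$, independent of $n$ and $\mu$, such that
$$(\log\Phi_n)'=\rho_n+O(\varepsilon)\quad\text{for }\Re t\geq t_1,\ |\Im t|\leq4\pi,$$
and $\arg\Phi_n=O(\varepsilon)$ for real $t\geq t_1$.

The half-strip is convex, so $\log\Phi_n$ is univalent on it. It is uniformly bounded on the vertical side, and $|\arg\Phi_n|\geq2\pi-O(\varepsilon)$ on the horizontal sides. Therefore the inverse $t_n(s)$ is defined in a fixed sector $|s|>R$, $|\arg s|<\frac{3\pi}2$, where it converges and satisfies $t_n'(s)=O(1/|s|)$. For $Z_n=\xi_n\circ t_n$ we have $Z_n'=(e^{t_n}+\mu)^{-1/2}$, and so $Z_n''/Z_n'=O(1/|s|)$ uniformly. It remains to increase $R$.
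\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
If $\Lambda=0$, then $Q$ is a translate of $z^m$ and Lemma \ref{monomial} applies. So let $\Lambda>0$. We claim that there is an absolute constant $A\geq e$ such that, whenever $L\geq A\Lambda$ and $k(L)\geq1$,
\begin{enumerate}
\item[(a)] at most $Ak(L)$ eigenvalues lie in $|\lambda|\leq L$;
\item[(b)] no exceptional eigenvalue lies on $|\lambda|=L$;
\item[(c)] if $k(L)=1$, no exceptional eigenvalue lies in $|\lambda|\leq L$.
\end{enumerate}
Suppose not, and take a counterexample $(Q_n,L_n)$ for each $A=n$. After passing to a subsequence, $m_n\to m\leq\infty$ and $k_n\to k\in[1,\infty]$, and Lemma \ref{compact} applies.

If $k<\infty$, then by Theorem \ref{integral} the functions $D_n$ converge uniformly on $|\mu|\leq5$ to the function $D$ of Lemma \ref{model} (i). By Hurwitz's theorem and symmetry, for large $n$ the zeros of $D_n$ in $|\mu|\leq1$ are positive, simple and bounded in number. So (a)--(c) hold for large $n$.

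If $k=\infty$, then (c) is vacuous for large $n$. By Lemma \ref{model} (ii), Corollary \ref{cosine} applies at every point of the circle $|\mu|=1$, and this gives (b). Moreover, for some fixed $M$ we have $|D_n(-1)|\geq e^{-Mk_n}$, and $|D_n|\leq e^{Mk_n}$ on $|\mu+1|\leq4$. By Jensen's formula, $D_n$ has at most $2Mk_n/\log2$ zeros in $|\mu+1|\leq2$. This gives (a) for large $n$. In both cases we have a contradiction, and the claim is proved.

Now let $\lambda$ be an eigenvalue with $|\lambda|\geq A\Lambda$. If $k(|\lambda|)\geq1$ we apply (b). Otherwise $k(L)=1$ for some $L>|\lambda|$, and we apply (c). Thus $\lambda$ is not exceptional, which proves (i).

If $k(A\Lambda)<1$, then (c) shows in the same way that there are no exceptional eigenvalues at all. If $k(A\Lambda)\geq1$, then by (a) and \eqref{kbound} their number is at most $A(A\Lambda)^\rho$. So we may take $C_0=A^2$.
\end{proof}

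\section{Boundary zeros for real $\mu$}\label{sec:zeros}
In this section $Q$ is fixed, $q=Q+\mu$, and $a_1=0$, as we may assume after a real translation. Call a real number $\mu$ {\it regular} if $q$ has only simple zeros, and either $p=1$, or $p=2$ and $h'(\mu)\neq0$. Corollary \ref{cosine} applies at such points. Our aim is the following.

\begin{theorem}\label{regular}
The real numbers that are not regular form a closed countable set.
\end{theorem}

We begin with the effect of a rotational symmetry.

\begin{lemma}\label{rotation}
If $Q$ is a polynomial in $z^l$, where $l\geq2$, and $\mu$ is real, then $\Omega$ lies in the sector $|\arg z|<\pi/l$.
\end{lemma}
\begin{proof}
Multiplication by $\epsilon=e^{2\pi i/l}$ is an isometry of $|q|^{1/2}|dz|$. At any point of $\Omega$ there is a closed half-circle of directions whose geodesic rays stay in $\Omega$. These rays go to infinity with limiting argument within $\frac\pi{m+2}$ of $0$. The same is true for $\epsilon\Omega$, with $\frac{2\pi}l$ in place of $0$. Since $l\leq m$, the two ranges of arguments are disjoint. But two closed half-circles always meet, so $\Omega\cap\epsilon\Omega=\emptyset$.

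A point of the closed ray $\arg z=\pi/l$ satisfies $z=\epsilon\overline z$. As $\Omega$ is symmetric about $\R$, it misses this ray and the conjugate one. The lemma follows because $\Omega$ is connected.
\end{proof}

Next we recall some topology. Suppose that $Q+\mu_0$ has simple zeros. Let $X$ be the affine curve $y^2=Q(z)+\mu_0$, and let $H_1^\infty(X)$ be the integral homology of its compactification relative to the points at infinity. An arc that joins two zeros and avoids the others lifts to an {\it arc cycle} on $X$, which goes out on one sheet and returns on the other. The arc cycles generate $H_1(X)\cong\Z^{m-1}$. Taking endpoints modulo $2$ identifies $H_1(X)/2H_1(X)$ with the group of sets of zeros of even cardinality. We call the image of a cycle its {\it end set}. The kernel of $H_1(X)\to H_1^\infty(X)$ is zero for odd $m$. For even $m$ it is generated by a lift of a large circle.

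Choose a ray from $-\mu_0$ to infinity that avoids the critical values of $Q$. Let $\varphi_j$, $j\in\Z/m\Z$, be the branches of $Q^{-1}$ along it, labeled so that $\varphi_j(w)\sim e^{2\pi ij/m}w^{1/m}$. We identify $j$ with the zero $\varphi_j(-\mu_0)$. As $y$ runs over a suitable line through $0$, the point $y^2-\mu_0$ covers the ray twice, and $(\varphi_j(y^2-\mu_0),y)$ describes a class $\ell_j\in H_1^\infty(X)$. These classes generate $H_1^\infty(X)$, because the complement of the $m$ curves consists of two disks.

The monodromy group $\mathcal G$ of $Q$ contains $j\mapsto j+1$. So each of its systems of blocks consists of the cosets of a subgroup of $\Z/m\Z$, which we call a {\it block subgroup}. Let $U_1,\dots,U_r$ be the minimal nonzero block subgroups. We use three known facts. The first two are due to Ritt (see \cite[Section 2]{ZM}), and the third is contained in the classification of invariant subspaces in \cite[Section 3]{PM}.
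\begin{enumerate}
\item[(F1)] The subgroup of order $b$ is a block subgroup if and only if $Q=A\circ B$ for polynomials $A,B$ with $\deg B=b$. Its cosets are then fibers of $B$. Intersections of block subgroups are block subgroups, so the $U_i$ have pairwise coprime orders.
\item[(F2)] If $Q=A_1\circ B_1=A_2\circ B_2$, where $B_1$ and $B_2$ have coprime degrees greater than $1$, then, after a common affine change of $z$ and affine changes of their values, either both are Chebyshev polynomials or one of them is a power of $z$.
\item[(F3)] Let $\mathcal V\subset\Q^{\Z/m\Z}$ be the sum over $i$ of the spaces of $U_i$-invariant functions. Every $\mathcal G$-invariant subspace either lies in $\mathcal V$ or contains $\mathcal V^\perp$.
\end{enumerate}

\begin{lemma}\label{vanishing}
Let $\delta\in H_1(X)$ have an end set $T$ of two or four elements, and suppose that $\oint_\delta dz/\sqrt{Q+\mu}=0$ for all $\mu$ near $\mu_0$. Then
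\begin{enumerate}
\item[(i)] $\delta=\sum_jn_j\ell_j$ in $H_1^\infty(X)$, with an integer vector $n\in\mathcal V$;
\item[(ii)] $T$ is a union of cosets of a single $U_i$, of order $2$ or $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) An arc from the zero $i$ to the zero $j$, together with the $i$th and $j$th lifts of the ray, bounds modulo $2$ on the sphere. So its arc cycle is congruent to $\ell_i+\ell_j$ modulo $2$. Hence $\delta=\sum n_j\ell_j$, with integers $n_j$ that are odd exactly for $j\in T$.

Put $g=\sum n_j\varphi_j'$, and let $e^{i\alpha}$ be the direction of the ray. Since $m\geq3$, the form $dz/y$ is holomorphic at infinity. So the hypothesis says that
$$\int_0^\infty g(w+e^{i\alpha}x)\,x^{-1/2}\,dx=0$$
for $w$ near $-\mu_0$, and then along the whole ray by analytic continuation. If $g\not\equiv0$, its Puiseux series at infinity begins with $cw^{-\nu}$, where $c\neq0$ and $\nu\geq1-\frac1m>\frac12$. The integral is then asymptotic to $c\,\mathrm B(\frac12,\nu-\frac12)\,w^{1/2-\nu}$, up to a unimodular factor, which is impossible. Thus $g\equiv0$.

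The rational vectors $n$ with $\sum n_j\varphi_j'\equiv0$ form a $\mathcal G$-invariant subspace. The leading terms at infinity show that $\sum n_je^{2\pi ij/m}=0$ on it. This sum also vanishes on $\mathcal V$, but not on the whole space. So our subspace does not contain $\mathcal V^\perp$, and by (F3) it lies in $\mathcal V$.

(ii) Write $\nabla_bn(j)=n_{j+b}-n_j$. By (i),
\begin{equation}\label{differences}
\nabla_{b_1}\cdots\nabla_{b_r}\mathbf 1_T\equiv0\pmod2\quad\text{for all }b_i\in U_i.
\end{equation}
Suppose that $|U_r|\geq5$. Modulo $2$, the function $\nabla_{b_1}\cdots\nabla_{b_{r-1}}\mathbf 1_T$ is $U_r$-invariant. It is supported in $T+U_1+\cdots+U_{r-1}$, which meets a coset of $U_r$ in at most four points, and so it vanishes. Thus all subgroups of order at least $5$ can be removed from \eqref{differences}. Some subgroup remains, since $T\neq\emptyset$.

If only one remains, then $T$ is a union of its cosets, and its order is $2$ or $4$. Otherwise two remain, one of order $3$ and one of order $2$ or $4$. A coset of their sum is an array with three columns, the columns being cosets of the subgroup of even order. By \eqref{differences}, any two columns of $\mathbf 1_T$ in an array are equal or complementary. Since $|T|\leq4$, the part of $T$ in an array is therefore either a union of columns, or a set of three points, one in each column. The latter would force $|T|=4$ and leave a single point in another array, which is neither of these. Hence $T$ is a union of columns.
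\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
The regular points form an open set, by Theorem \ref{sum} and symmetry. Consider a real point at which $q$ has simple zeros. Near it, the singular points are those of finitely many holomorphic functions $\sigma_j(\mu)$ whose real part is largest. So on a short open interval $I$ on either side of the point, the boundary zeros are fixed analytic branches, and $h'$ vanishes either identically or nowhere. It suffices to show that $I$ consists of regular points. If it does not, then either $p\geq3$ on $I$, or $p=2$ and $h'\equiv0$ on $I$.

Take $\mu_0\in I$. Let $z_2$ be the boundary zero with the highest singular point. For two boundary zeros $z,z'$, let $\gamma(z,z')$ be the cycle of an arc from $z$ to $z'$ through $\Omega$, going out on the sheet $y=\Phi'$. Its period for $y\,dz$ is twice the difference of the two singular points.

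If $p=2$, put $\delta=\gamma(\overline{z_2},z_2)$, so that $\oint_\delta y\,dz=2ih$. If $p\geq3$, choose a boundary zero $z_1\neq z_2,\overline{z_2}$, and put
$$\delta=\gamma(z_1,z_2)+\gamma(\overline{z_1},\overline{z_2}),\quad\text{so that}\quad\oint_\delta y\,dz=4\,\Re(\sigma_2-\sigma_1)=0\ \text{ on }I.$$
In both cases differentiation in $\mu$ gives $\oint_\delta dz/y\equiv0$. The end set $T$ consists of two or four boundary zeros, among them $z_2$. So Lemma \ref{vanishing} applies. Let $Q=A\circ B$ be the decomposition belonging to the subgroup $U_i$ found there, with $B$ monic and $B(0)=0$. Comparison of coefficients shows that $B$ and $A$ are real. Since $a_1=0$, it also shows that every fiber of $B$ has sum zero.

{\it Case 1: $\deg B=2$.} Then $Q$ is even and $T=-T$. By Lemma \ref{rotation}, $\overline\Omega$ lies in $\Re z\geq0$. Hence $z_2$ is imaginary and $\overline{z_2}=-z_2$. The arc of $\partial\Omega$ from $\overline{z_2}$ to $z_2$ and its negative join the same points, so they coincide by Lemma \ref{halfplane} (ii). This arc is therefore a segment of the imaginary axis. It has no corners, and so $p=2$ by Lemma \ref{halfplane} (i). But $q>0$ inside the segment, and thus $h'=\frac12\int q^{-1/2}|dz|>0$. This is a contradiction.

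In the remaining cases $B$ is an indecomposable quartic, $T$ is one of its fibers, and $p\geq4$.

{\it Case 2: $\deg B=4$ and $r\geq2$.} Another $U_j$ has odd order $l\geq3$. Both $z^4$ and the Chebyshev quartic are decomposable. So by (F2), $Q$ is a polynomial in $(z-c)^l$, and $c=0$ since $a_1=0$. By Lemma \ref{rotation}, the four points of $T$ lie in the closed sector $|\arg z|\leq\pi/3$. Their sum cannot be zero, and we again have a contradiction.

{\it Case 3: $\deg B=4$ and $r=1$.} Let $X'$ be the curve $y^2=A(w)+\mu_0$. The polynomial $B$ defines a branched covering $X\to X'$ of degree $4$. Let $B_*$ and $B^*$ be the image and preimage maps on cycles, so that $B_*B^*=4$. The vector $n$ of Lemma \ref{vanishing} is constant on fibers of $B$. Hence in $H_1^\infty(X)$ the class $\delta$ lies in the range of $B^*$, and $4\delta-B^*B_*\delta$ vanishes there.

In $H_1(X)$ this difference is therefore a multiple of a lifted large circle. The conjugation $(z,y)\mapsto(\overline z,\overline y)$ reverses that circle, while it fixes $\delta$ and commutes with $B^*B_*$. It follows that $4\delta=B^*B_*\delta$ in $H_1(X)$.

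On end sets, $B^*$ acts by taking preimages. In particular it is injective modulo $2$. As the homology groups are free, we may divide by $2$ twice, and obtain $\delta=B^*\delta'$ with $\delta'\in H_1(X')$. Then $T$ is the preimage under $B$ of a set of even cardinality, and $8$ divides $|T|$. This last contradiction completes the proof.
\end{proof}

\section{Counting the non-real eigenvalues: Proof of Theorem \ref{weyl}}\label{sec:count}
We will count all eigenvalues in a large disk and subtract the real ones. First we describe the singular points for large $\mu$.

\begin{lemma}\label{large}
For each $Q$ there is $L_0$ such that $Q+\mu$ has simple zeros for $|\mu|\geq L_0$, and the following holds there. Off the positive axis there is one singular point $\sigma(\mu)$, which is holomorphic in $\mu$. On the positive axis $p=2$ and $h'>0$, and $\sigma_-$ is the limit of $\sigma$ from above.
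\end{lemma}
\begin{proof}
Use \eqref{scaled} with $L=|\mu|$, $x=L^{1/m}$ and $d=x/m$. As $L\to\infty$, the rescaled polynomials converge admissibly to the model $F_m$. Apply Theorem \ref{sum} and Lemma \ref{model} (ii) on the unit circle. Near the point $1$ we have $\Re(\sigma_--\sigma_+)=\Im h$, which has the sign of $\Im\mu$ because $h'>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
Real translations of $z$ do not change $N$, $\kappa$ or $\Lambda$, and the scaling law for $\kappa$ is clear from its definition. Let $\mathcal K$ be the set of $Q$ of degree $m$ with $a_1=0$ and $\Lambda\leq1$. It is compact. Indeed, the map $\psi$ of Section \ref{sec:prop} then has no constant term, so the values it omits, among them the zeros of $Q$, lie in $|z|\leq2$.

Let $N(Q,k)$ be the number of non-real eigenvalues $\mu$ of $v''=k^2(Q+\mu)v$. We will show that
\begin{equation}\label{limit}
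N(Q_n,k_n)/k_n\to\kappa(Q)\quad\text{whenever $Q_n\to Q$ in $\mathcal K$ and $k_n\to\infty$.}
\end{equation}
This implies that $\kappa$ is continuous on $\mathcal K$ and that $N(\cdot,k)/k\to\kappa$ uniformly there. Every problem with $\Lambda>0$ rescales to one in $\mathcal K$ with $k=\Lambda^\rho$, so the theorem will follow.

Fix $L>\max(C_0,L_0)$, where $L_0$ belongs to $Q$. By Theorem \ref{bound}, all exceptional zeros of $D_n$ lie in $|\mu|\leq C_0$.

{\it All zeros.} Since $h'(L)>0$, there are $L_n=L+O(k_n^{-1})$ with $k_nh_n(L_n)\in\pi\Z$. By symmetry, the number of zeros in $|\mu|<L_n$ is $\frac1\pi$ times the increment of $\arg D_n$ along the upper semicircle. On it, by Lemma \ref{large} and Corollary \ref{cosine}, $D_n=e^{2k_n\sigma_n}(1+O(k_n^{-1}))$ outside a short fixed arc starting at $L_n$. On that arc,
$$D_n=e^{2k_n\sigma_n}\bigl(1+e^{\theta}+O(k_n^{-1})\bigr),\qquad\theta=2ik_n\bigl(h_n(\mu)-h_n(L_n)\bigr).$$
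If the arc is short enough, then $|\arg(-\theta)|\leq\frac\pi4$ on it, and so $\Re e^\theta\geq-e^{-\pi/2}$. The last factor thus has positive real part. Now $\Im\sigma_n(L_n)=-\frac12h_n(L_n)$ and $\Im\sigma_n(-L_n)=0$. Hence the number of zeros in the disk is
\begin{equation}\label{total}
\frac{k_n}\pi h_n(L_n)+O(1)=\frac{k_n}\pi h(L)+o(k_n).
\end{equation}

{\it Real zeros.} By Theorem \ref{regular} and Lemma \ref{large}, the points that are not regular for $Q$ form a countable compact set $\{e_1,e_2,\dots\}\subset(-L,L)$. By Theorem \ref{integral} (i) there is $M$ such that $|D_n|\leq e^{Mk_n}$ on $|\mu|\leq L+2$. By Lemma \ref{halfplane} (iii), Corollary \ref{cosine} and \eqref{twoterm}, we can increase $M$ so that every regular point of $[-L,L]$ is a limit of real points $\mu_n$ with $|D_n(\mu_n)|\geq e^{-Mk_n}$ for large $n$.

Given $\varepsilon>0$, choose $\varepsilon_i\in(0,\frac13)$ with $\sum_i1/\log\frac1{3\varepsilon_i}<\varepsilon$. Finitely many of the intervals $I_i=(e_i-\varepsilon_i,e_i+\varepsilon_i)$ cover the non-regular points; let $E$ be their union. Each $I_i$ contains a regular point of $[-L,L]$. We apply Jensen's formula in the unit disks about the corresponding $\mu_n$. It shows that, for large $n$, the interval $I_i$ contains at most $2Mk_n/\log\frac1{3\varepsilon_i}$ zeros. So $E$ contains at most $2M\varepsilon k_n$ zeros.

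The rest of $[-L,L]$ is a finite union of compact intervals of regular points. By Corollary \ref{cosine}, it contains
$$\frac{k_n}\pi\int_{[-L,L]\setminus E}|h'|\,d\mu+o(k_n)$$
zeros. By \eqref{total}, this integral is at most $h(L)$. As $\varepsilon\to0$, the length of $E$ tends to zero. Therefore $h'$ is integrable, and the number of real zeros in the disk is $\frac{k_n}\pi\int_{-L}^L|h'|\,d\mu+o(k_n)$.

Since $h=0$ on $(-\infty,-L]$, subtracting this from \eqref{total} gives \eqref{limit}. Subtracting only the zeros in $(0,L_n)$ gives the last assertion of the theorem.
\end{proof}

\section{Proof of Theorem \ref{sharp}}
We do not evaluate $\kappa$. Instead we show that its vanishing, or its smallness, forces an analytic continuation of $\varphi$.

\begin{lemma}\label{continuation}
Let $Q_n$ be real monic polynomials, of any degrees at least $3$, with $\Lambda(Q_n)\leq M$ and $\kappa(Q_n)\to0$, where $M\geq1$. Suppose that $\varphi_n\to\varphi$ locally uniformly for $|w|>M$, $|\arg w|<\pi$. Then $\varphi$ continues holomorphically from $\{|w|>M,\ \Im w<0\}$ to the whole lower half-plane.
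\end{lemma}
\begin{proof}
Put $L=\max(C_0,e)M$ and $U=\{|\mu|>L\}\setminus(0,\infty)$. By Lemma \ref{distortion}, $|\varphi_n'(w)|\leq|w|^{-2/3}$ for $|w|\geq L$. Hence the functions
$$J_n(\mu)=(-\mu)^{1/2}\int_1^\infty\varphi_n'(-\mu x)(x-1)^{-1/2}\,dx$$
are holomorphic and uniformly $O(|\mu|^{-1/6})$ in $U$. They converge to the same integral $J$ formed with $\varphi$. For large negative $\mu$, the boundary zero of $Q_n+\mu$ is $\varphi_n(-\mu)$, and the normalization of the action gives
$$2\sigma_n'(\mu)=-\int_{\varphi_n(-\mu)}^\infty\frac{dz}{\sqrt{Q_n+\mu}}=-J_n(\mu).$$

Fix $n$, and consider the subharmonic functions $k^{-1}\log|D(\mu)|$ for the problems $v''=k^2(Q_n+\mu)v$. They are locally uniformly bounded above. As $k\to\infty$, they tend to $2\,\Re\sigma_n$ for large $\mu\in U$. So a subsequence converges in $L^1_{\rm loc}(\C)$ to a subharmonic function $u_n$ \cite[Theorem 4.1.9]{Hormander}. By Theorem \ref{bound}, $u_n$ is harmonic in $U$, and therefore $2\,\partial u_n/\partial\mu=-J_n$ throughout $U$. By Theorem \ref{weyl}, the mass of $\frac1{2\pi}\Delta u_n$ in the upper half-plane is at most $\kappa(Q_n)$.

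The functions $u_n-u_n(-2L)$ are uniformly bounded on bounded parts of $U$. By the mean value inequality and the maximum principle, they are locally uniformly bounded above on $\C$. A subsequence thus converges to a subharmonic function $u$. Since $\kappa(Q_n)\to0$, it is harmonic in the upper half-plane. So $-2\,\partial u/\partial\mu$ continues $J$ to the upper half-plane.

For real $\mu<-L$ we have $J(\mu)=\int_0^\infty\varphi'(x-\mu)x^{-1/2}\,dx$, and Abel's inversion formula gives
$$\pi\varphi'(-\mu)=\int_0^\infty J'(\mu-x)\,x^{-1/2}\,dx.$$
Since $J'(\mu-x)=O(x^{-7/6})$, the right side is holomorphic in $\{\Im\mu>0\}\cup\{\Re\mu<-L\}$. This provides the continuation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Let $Q=z^m+z$, and suppose that $\kappa(Q)=0$. By Lemma \ref{continuation} for a constant sequence, $\varphi$ is holomorphic in the lower half-plane. Being algebraic, it is continuous up to the real axis. As $w\to-\infty$ we have $\varphi(w)\sim e^{-i\pi/m}|w|^{1/m}$, so that $\Re\varphi(w)>0$.

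Now follow $\varphi$ along the real axis from $+\infty$. If $m$ is odd, then $Q'>0$ on $\R$, so $\varphi$ stays real and tends to $-\infty$. If $m$ is even, then $\varphi$ stays real until it reaches the negative critical point, at a value $w<0$. From then on it cannot leave the sector $|\arg(-z)|<\frac\pi m$, since on the sides of this sector $Q$ is real only at $z=0$. In both cases $\Re\varphi(w)<0$ as $w\to-\infty$, a contradiction. So $\kappa(Q)>0$, and the asymptotic formula follows from Theorem \ref{weyl}.

(ii) By the uniform convergence on $\mathcal K$, the formula holds with $\kappa_m=\max_{\mathcal K}\kappa$. We have $0<\kappa_m\leq C_0$ by (i) and Theorem \ref{bound}. Also $\kappa(Q)\leq\kappa_m\Lambda(Q)^\rho$. So it remains to find polynomials $Q_n$ of degree $n+1$ with $\Lambda(Q_n)$ bounded and $\liminf\kappa(Q_n)>0$.

For $n\geq2$, define a real monic polynomial $P_n$ of degree $n$ by
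$$P_n(x+y)=(1+x)^n+(1+y)^n\quad\text{when }xy=-\frac1n,$$
and put $Q_n(z)=(z+1)P_n(z)$. We always take $|x|\geq|y|$, so that $n|y|^2\leq1\leq n|x|^2$. At a zero of $P_n$ we have $|1+x|=|1+y|$, so all zeros lie in $|z|\leq4$. Also $P_n(z)\to e^{-1/z}$ locally uniformly in $|z+1|<1$, because there $x\to z$ and $ny\to-1/z$.

At a critical point of $P_n$ we have
$$x(1+x)^{n-1}=y(1+y)^{n-1},$$
and hence $|1+x|\leq|1+y|$. If $|1+y|\geq1$, then also
$$\tfrac{n-1}2\bigl(2\,\Re x+|x|^2\bigr)\geq(n-1)\log|1+x|\geq-\log(n|x|^2)\geq-(n-1)|x|^2.$$
Then $n\,\Re y=-\Re x/|x|^2\leq\frac32$, and $n\log|1+y|\leq n\,\Re y+\frac n2|y|^2\leq2$. Thus $\Lambda(P_n)\leq2e^2$.

A critical point $z$ of $Q_n$ lies in $|z|\leq4$, so $|P_n(z)|^{1/n}\leq8$, and it satisfies $P_n(z)=-(z+1)P_n'(z)$. If $|z+1|\leq\frac12$, then $P_n(z)$ is bounded by the convergence above. If $|z+1|>\frac12$ and $|P_n(z)|>2e^2$, then Lemma \ref{distortion} for $P_n$ gives
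$$\frac12\leq\left|\frac{P_n(z)}{P_n'(z)}\right|\leq\frac8n+\frac4{\log\bigl(|P_n(z)|/(2e^2)\bigr)},$$
which bounds $|P_n(z)|$ for $n\geq32$. Therefore $\Lambda(Q_n)\leq M$ for an absolute constant $M\geq1$.

In $|z+1|<1$ we have $Q_n\to g$, where
$$g(z)=(z+1)e^{-1/z},\qquad g'(z)=\frac{z^2+z+1}{z^2}\,e^{-1/z}.$$
So $g$ maps $(-\infty,0)$ onto $\R$ with positive derivative. For $w>M$ and large $n$, the equation $Q_n=w$ has a real solution near $g^{-1}(w)\in(-1,0)$ at which $Q_n'>0$. It is the largest real solution, because $Q_n$ has no critical value above $M$. Thus $\varphi_n\to g^{-1}$ on $(M,\infty)$. Since $|\varphi_n(w)|\leq4+|w|^{1/3}$, Vitali's theorem shows that $\varphi_n$ converges, for $|w|>M$, to the analytic continuation $\varphi$ of $g^{-1}$.

For large $|w|$, $\varphi(w)$ is the small solution of $-1/z+\log(1+z)=\log w$. In particular, it is not real when $\arg w=-\pi$. Suppose that $\kappa(Q_n)\to0$ along a subsequence. By Lemma \ref{continuation}, $\varphi$ is then holomorphic in the lower half-plane. It agrees with the real analytic function $g^{-1}$ near $(M,\infty)$, and hence near the whole real axis. So it is real when $\arg w=-\pi$. This contradiction completes the proof.
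\end{proof}

\end{document}
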